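\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\li}{li}

\begin{document}

\title[Fixed points of $x\mapsto x^x$ by a second moment]
{Fixed Points of the Map $x\mapsto x^x$ Modulo a Prime: A Second Moment Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kurlberg, Luca and Shparlinski proved that the proportion of primes
$p\le N$ for which $x^x\equiv x\pmod p$ has no solution $x\in[2,p-1]$ is
at most $(\log\log\log N)^{-0.4231\ldots+o(1)}$. We give a short proof of
this theorem by computing a single variance. The proof yields the better
bound $(2+o(1))/\log\log\log N$, and a variant of it yields
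$(\log\log N)^{-1/2+o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $p$ be a prime, and let
$$
\psi_p:\ x\mapsto x^x \pmod p
$$
be the self-power map of the set $\{1,\ldots,p-1\}$. The size of its image
was estimated by Crocker~\cite{Croc} and Somer~\cite{Som}, and the size of
its fibres by Balog, Broughan and Shparlinski~\cite{BBS} and by Cilleruelo
and Garaev~\cite{CG}.

This note concerns the fixed points of $\psi_p$ other than $x=1$, which are
called \emph{nontrivial}. Let $\cA(N)$ be the set of primes $p\le N$ for
which there are none. Kurlberg, Luca and
Shparlinski~\cite[Theorem~1]{KLS} proved that
\begin{equation}
\label{eq:KLS}
\#\cA(N)\le \frac{\pi(N)}{(\log\log\log N)^{\vartheta+o(1)}}
\end{equation}
as $N\to\infty$, where
$$
\vartheta=\frac1{\zeta(2)}-\frac1{2\zeta(2)^2}=0.4231\ldots.
$$
Their proof applies the Chebotarev Density Theorem to one large field, which
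contains the $q$-th roots of all primes up to $q$ for many primes $q$ at
once. It requires a linear disjointness theorem for the pieces of this field,
an estimate for its discriminant, a count of the vectors avoiding a system of
linear equations modulo $q$, and Brun's sieve. Felix and Kurlberg~\cite{FK}
later solved the counting problem asymptotically. Inserted into the same
argument, their result replaces $\vartheta$ by $1-1/e=0.6321\ldots$, which
gives the best bound that we know of in the literature.

Here we show that the large field can be avoided. We keep the construction of
fixed points from~\cite{KLS}, but we only compute the mean and the variance of
the number of fixed points that it produces. For this it is enough to adjoin
two radicals at a time.

\subsection{Notation}

The letter $p$ denotes a prime, while $q$ and $r$ denote odd primes. We
write $\pi(N)$ for the number of primes $p\le N$, and
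$\li(N)=\int_2^N dt/\log t$. Logarithms are natural, $\log_2N=\log\log N$,
$\log_3N=\log\log\log N$, and $N$ is always sufficiently large. The constants
implied by $O$ and $\ll$ are absolute unless a subscript indicates otherwise.

For a finite Galois extension $\K/\Q$, we let $\pi(N,\K)$ be the number of
primes $p\le N$ that split completely in $\K$.

\subsection{Main result}

Since $\vartheta<1-1/e<1$, the following estimate contains
both~\eqref{eq:KLS} and its improvement in~\cite{FK}.

\begin{theorem}
\label{thm:main}
As $N\to\infty$,
$$
\#\cA(N)\le (2+o(1))\frac{\pi(N)}{\log_3N}.
$$
\end{theorem}

The only deep tool in the proof is the effective Prime Ideal Theorem. This is
the case of the trivial conjugacy class in the theorem of Lagarias and
Odlyzko~\cite{LO} used in~\cite{KLS}. In Section~\ref{sec:ext}, which is not
needed for Theorem~\ref{thm:main}, we use the same lemmas to replace
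$\log_3N$ by $(\log_2N)^{1/2+o(1)}$.

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The strategy}

Call a fraction $n/q$ \emph{admissible} if $q$ is an odd prime and
$1\le n<q$. The following observation is from~\cite[Section~2.1]{KLS}.

\begin{lemma}
\label{lem:fix}
Let $n/q$ be admissible. If $q\mid p-1$ and $n/q$ is a $q$-th power modulo
$p$, then $\psi_p$ has a nontrivial fixed point.
\end{lemma}

\begin{proof}
The integer $x=1+(q-n)(p-1)/q$ satisfies $1<x<p$ and $qx\equiv n\pmod p$.
Hence $x\equiv u^q\pmod p$ for some $u$ prime to $p$, and
$x^{x-1}\equiv u^{(q-n)(p-1)}\equiv1\pmod p$.
\end{proof}

A given fraction $n/q$ meets these conditions for a proportion $1/(q(q-1))$
of the primes $p$, and there are $q-1$ numerators. So, on average over $p$,
about $\sum_{q\le y}1/q\sim\log_2y$ fractions with $q\le y$ produce a fixed
point. We show that the variance of their number is at most about twice the
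mean, so that this number is rarely zero. This is the method of
Tur\'an~\cite{Tur}. It was combined with the Chebotarev Density Theorem, for
a different problem, by Murty and Murty~\cite{MM}.

\subsection{The Prime Ideal Theorem}

Let $\K\ne\Q$ be a Galois extension of $\Q$ of degree $d$ and discriminant
$\Delta$, and let $R$ be the product of the primes that ramify in $\K$. We
quote two general results.

The first is the theorem of Lagarias and Odlyzko, with Stark's
bound~\cite{Sta} for the exceptional zero inserted
(see~\cite[Theorems~1.3 and~1.4]{LO}). There is an absolute constant $c>0$
such that, if $\log N\ge10d(\log|\Delta|)^2$, then
\begin{equation}
\label{eq:LO}
\pi(N,\K)=\frac{\li(N)}{d}
+O\left(N^{1-c/B}+N\exp\left(-c\sqrt{\frac{\log N}{d}}\right)\right),
\end{equation}
where $B=\max\{|\Delta|^{1/d},\log|\Delta|\}$. The second is the discriminant
bound of Hensel and Serre~\cite[Proposition~6]{Ser}, in the form
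\begin{equation}
\label{eq:disc}
|\Delta|^{1/d}\le dR.
\end{equation}
From now on we put
$$
M=(\log N)^{1/6}.
$$

\begin{lemma}
\label{lem:PIT}
If $\K/\Q$ is Galois, $d\le M$ and $R\le M$, then
$$
\pi(N,\K)=\frac{\pi(N)}{d}+O\left(\frac{N}{(\log N)^2}\right).
$$
\end{lemma}

\begin{proof}
We may assume that $\K\neq\Q$. By~\eqref{eq:disc}, we have
$|\Delta|^{1/d}\le M^2$ and $\log|\Delta|\le2M\log M\le M^2$. Thus
$10d(\log|\Delta|)^2\le10M^5\le\log N$, and~\eqref{eq:LO} holds with
$B\le M^2$. Its error term is therefore
$O(N\exp(-c(\log N)^{5/12}))$. Finally, $\li(N)=\pi(N)+O(N/(\log N)^2)$ by
the Prime Number Theorem.
\end{proof}

\subsection{Degrees of Kummer extensions}

For a finite set $S$ of admissible fractions, let $\K_S$ be the splitting
field over $\Q$ of
$$
\prod_{n/q\in S}(qT^q-n),
$$
and let $d(S)=[\K_S:\Q]$. We omit the braces when $S=\{a\}$ or $S=\{a,b\}$.
As is standard, every prime that ramifies in $\K_S$ divides
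$\prod_{n/q\in S}nq$, and a prime splits completely in $\K_S$ if and only if
it does so in $\K_a$ for every $a\in S$.

If $p>q$ splits completely in $\K_{n/q}$, then $qT^q-n$ has $q$ distinct
roots in $\F_p^\times$. The quotient of two of them has order $q$, so
$q\mid p-1$, and Lemma~\ref{lem:fix} applies. Thus
\begin{equation}
\label{eq:crit}
\text{no prime $p\in\cA(N)$ with $p>q$ splits completely in $\K_{n/q}$.}
\end{equation}

\begin{lemma}
\label{lem:deg}
Suppose that each denominator $q$ occurs in $S$ exactly $s_q\le2$ times. Then
$$
d(S)=\prod_{q:\ s_q>0}(q-1)q^{s_q}.
$$
\end{lemma}

\begin{proof}
Let $\LL$ be the field generated by the $q$-th roots of unity for all $q$
with $s_q>0$. It is abelian over $\Q$, of degree $\prod(q-1)$. Extensions of
pairwise coprime degrees have a compositum whose degree is the product. So it
suffices to fix $q$ and to show that the $q$-th roots of the $s_q$ fractions
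with denominator $q$ generate an extension of $\LL$ of degree $q^{s_q}$. By
Kummer theory, this means that these fractions are independent in
$\LL^\times/(\LL^\times)^q$.

If $w\in\Q$ is not a $q$-th power in $\Q$, then it is not one in $\LL$.
Otherwise $\LL$ would contain all roots of the irreducible polynomial
$T^q-w$. Since $q\ge3$, the real root would generate a non-normal subfield of
the abelian field $\LL$, which is impossible. Hence we may check independence
in $\Q^\times/(\Q^\times)^q$.

A single fraction $n/q$ is clearly not a $q$-th power. Now let $n/q$ and
$m/q$ be distinct, and suppose that $(n/q)^i(m/q)^j$ is a $q$-th power. The
exponent of $q$ shows that $q\mid i+j$, so $(n/m)^i$ is a $q$-th power. Some
prime occurs in $n/m$ with a nonzero exponent, and this exponent is less than
$q$ in absolute value because $m,n<q$. Hence $q\mid i$, and then $q\mid j$.
\end{proof}

\subsection{Concluding the proof}
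\label{sec:concl}

Put $y=M^{1/4}=(\log N)^{1/24}$. Let $\cF$ be the set of admissible fractions
with denominator $q\le y$, so that $\#\cF\le y^2$, and define
$$
X(p)=\#\{a\in\cF:\ p\text{ splits completely in }\K_a\},
\qquad
\lambda=\sum_{q\le y}\frac1q.
$$
By Mertens' formula, $\lambda=\log_3N+O(1)$.

For $a=n/q$ and $b=m/r$ in $\cF$, Lemma~\ref{lem:deg} gives
$$
d(a,b)=
\begin{cases}
q(q-1)&\text{if $a=b$,}\\
q^2(q-1)&\text{if $a\ne b$ and $q=r$,}\\
q(q-1)r(r-1)&\text{if $q\ne r$.}
\end{cases}
$$
Summing over the numerators, we obtain
\begin{equation}
\label{eq:first}
\sum_{a\in\cF}\frac1{d(a)}=\lambda
\end{equation}
and
\begin{equation}
\label{eq:second}
\sum_{a,b\in\cF}\frac1{d(a,b)}
=\sum_q\frac1q+\sum_q\frac{q-2}{q^2}+\sum_{q\ne r}\frac1{qr}
\le 2\lambda+\lambda^2.
\end{equation}
Both $d(a,b)$ and $nqmr$ are at most $y^4=M$, so Lemma~\ref{lem:PIT} applies
to every $\K_{a,b}$, including the case $a=b$. Therefore
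\begin{align*}
\sum_{p\le N}(X(p)-\lambda)^2
&=\sum_{a,b\in\cF}\pi(N,\K_{a,b})-2\lambda\sum_{a\in\cF}\pi(N,\K_a)
+\lambda^2\pi(N)\\
&\le2\lambda\pi(N)+O\left(\frac{MN}{(\log N)^2}\right)
=(2\lambda+o(1))\pi(N).
\end{align*}
By~\eqref{eq:crit}, each $p\in\cA(N)$ with $p>y$ has $X(p)=0$, and so
contributes $\lambda^2$ to the left-hand side. Hence
$$
\#\cA(N)\le y+\frac{(2\lambda+o(1))\pi(N)}{\lambda^2}
=(2+o(1))\frac{\pi(N)}{\log_3N},
$$
and Theorem~\ref{thm:main} is proved. \qed

\section{Comments and Extensions}
\label{sec:ext}

Pairwise independence already appears in~\cite[Lemma~3]{KLS}, where it is
used for squarefree numerators and one denominator at a time. The different
denominators are then combined inside the large field, and its degree
confines that argument to $q\le(\log_2N)^{1/3}$. Using pairs across the
denominators as well is what allows $q$ to reach a power of $\log N$.

One can gain more by dividing the denominators into blocks and multiplying
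the resulting squares. We borrow this device from the Brun--Hooley
sieve~\cite{Hoo,FH}.

\begin{theorem}
\label{thm:blocks}
As $N\to\infty$,
$$
\#\cA(N)\le\frac{\pi(N)}{(\log_2N)^{1/2+o(1)}}.
$$
\end{theorem}

\begin{proof}
Fix $0<\varepsilon<1/2$, put $\rho=e^{-\varepsilon}$, and let
$$
y_j=M^{(1-\rho)\rho^j/4}\quad(j\ge0),
\qquad\text{so that}\qquad
\prod_{j\ge0}y_j^4=M.
$$
Define $\cF_j$, $X_j$ and $\lambda_j$ as in Section~\ref{sec:concl}, but with
the denominators $q\in(y_{j+1},y_j]$. By Mertens' formula, there is
$z=z(\varepsilon)\ge3$ such that $\lambda_j\ge\varepsilon-\varepsilon^2$
whenever $y_{j+1}\ge z$. Let $k$ be the largest index with $y_k\ge z$. Then
$k=\varepsilon^{-1}\log_3N+O_\varepsilon(1)$. The weight
$$
W(p)=\prod_{0\le j<k}\left(1-\frac{X_j(p)}{\lambda_j+2}\right)^2
$$
is nonnegative, and by~\eqref{eq:crit} it equals $1$ for every $p\in\cA(N)$
with $p>y_0$.

Write each $X_j$ as a sum of indicator functions and expand the product.
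There are $\prod_{j<k}(1+\#\cF_j)^2\le M$ terms. Each is a coefficient in
$[-1,1]$ times the indicator of complete splitting in some $\K_S$, where $S$
is a union of sets $S_j\subseteq\cF_j$ with $\#S_j\le2$.
Lemma~\ref{lem:deg} gives $d(S)=\prod_{j<k}d(S_j)\le M$, and the product of
the primes that ramify in $\K_S$ is also at most $\prod_{j<k}y_j^4\le M$.
Lemma~\ref{lem:PIT} and~\eqref{eq:first} now yield
$$
\sum_{p\le N}W(p)=\pi(N)\prod_{j<k}E_j+O\left(\frac{MN}{(\log N)^2}\right),
$$
where
$$
E_j=1-\frac{2\lambda_j}{\lambda_j+2}
+\frac1{(\lambda_j+2)^2}\sum_{a,b\in\cF_j}\frac1{d(a,b)}.
$$
By the identity in~\eqref{eq:second}, the last sum lies between
$\lambda_j^2$ and $\lambda_j(\lambda_j+2)$. Hence
$0\le E_j\le(1+\lambda_j/2)^{-1}$. Since
$\log(1+\lambda_j/2)\ge\varepsilon/2-\varepsilon^2$, we conclude that
$$
\#\cA(N)\le y_0+\sum_{p\le N}W(p)
\ll_\varepsilon\frac{\pi(N)}{(\log_2N)^{1/2-\varepsilon}}.
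$$
As $\varepsilon$ can be taken arbitrarily small, the theorem follows.
\end{proof}

Even this bound is probably far from the truth. The heuristic argument
of~\cite[Section~3]{KLS} suggests that $\#\cA(N)=\pi(N)/(\log N)^{1+o(1)}$.

\end{document}
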